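# A short proof of the Chambolle–Conti–Iurlano approximation theorem and of strong existence for the Griffith energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambolle, Conti and Iurlano proved that a $GSBD^p$ function with small jump set is close in energy to a function that is smooth in a slightly smaller cube. They deduced that the Griffith energy has strong minimizers in every dimension. We give a short, direct proof of both results. The main step glues rigid motions, with a single partition of unity, at the smallest scale above which the jump set is sparse. This gives a Sobolev function that equals the given one outside a small set. The approximation theorem then follows by one mollification, and the decay of the energy by one comparison. No Korn-type inequality or approximation theorem for discontinuous functions is assumed.

## 1. Introduction

### 1.1 Statements

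Let $n\ge2$. We write $\mathcal H=\mathcal H^{n-1}$, $Q_r(x)=x+(-r,r)^n$, $Q_r=Q_r(0)$, $Q=Q_1$ and $\|\cdot\|_p=\|\cdot\|_{L^p(Q)}$. For $A\subset Q$ put $A^\delta=Q\cap(A+Q_\delta)$. A *rigid motion* is an affine map $a$ whose symmetric gradient $e(a)$ vanishes.

Fix a symmetric linear map $\mathbb C$ on $\mathbb R^{n\times n}$ with $\mathbb C(\xi-\xi^T)=0$ and $\mathbb C\xi:\xi\ge c_0|\xi+\xi^T|^2$, where $c_0>0$. Fix also an even mollifier $\rho\in C_c^\infty(B_1;[0,\infty))$, and let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. Constants $C$ depend only on $n,p,\mathbb C,\rho$.

**Theorem A** ([CCI, Theorem 3]). *Let $1<p<\infty$, $f(\xi)=\frac1p(\mathbb C\xi:\xi)^{p/2}$ and $s=\min\{\frac1{2p},1-\frac1p\}$. There is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$, $u\in GSBD^p(Q)$ and $\mathcal H(J_u)\le\delta^n$, then there are $R\in(1-\sqrt\delta,1)$, $\tilde u\in GSBD^p(Q)$ and $\tilde\omega\subset Q_R$ such that:*

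1. *$\tilde u\in C^\infty(Q_{1-\sqrt\delta})$, $\tilde u=u$ in $Q\setminus Q_R$, and $\mathcal H(J_u\cap\partial Q_R)=\mathcal H(J_{\tilde u}\cap\partial Q_R)=0$.*
2. *$\mathcal H(J_{\tilde u}\setminus J_u)\le C\sqrt\delta\,\mathcal H(J_u\setminus Q_{1-\sqrt\delta})$.*
3. *$\|e(\tilde u)-\rho_\delta*e(u)\|_{L^p(Q_{1-\sqrt\delta})}\le C\delta^s\|e(u)\|_p$, and for every measurable $A\subset Q$,*
$$\int_Af(e(\tilde u))\le\int_{A^\delta}f(e(u))+C\delta^s\int_Qf(e(u)).$$
4. *$|\tilde\omega|\le C\delta\,\mathcal H(J_u\cap Q_R)$ and $\|\tilde u-u\|_{L^p(Q\setminus\tilde\omega)}\le C\delta\|e(u)\|_p$.*
5. *For every Lipschitz $\psi:Q\to[0,1]$,*
$$\int_Q\psi f(e(\tilde u))\le\int_Q\psi f(e(u))+C\delta^s(1+\operatorname{Lip}\psi)\|e(u)\|_p^p.$$
6. *If $u\in L^p(Q)$, then $\|\tilde u\|_{L^p(\tilde\omega)}\le C\delta^{1/p}(\|u\|_p+\|e(u)\|_p)$, and for every measurable $A\subset Q$,*
$$\|\tilde u\|_{L^p(A)}\le\|u\|_{L^p(A)}+C\delta^{1/p}(\|u\|_p+\|e(u)\|_p).$$

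This is slightly stronger than the statement in [CCI], which has $\mathcal H(J_u)=\delta^n$, the set $A^{3\delta}$ in item 3, and the factor $\delta^{1/(2p)}$ in item 6. The proof in [CCI] also requires $p>1$.

Now let $\Omega$ be a bounded Lipschitz open set, $g\in L^\infty(\Omega;\mathbb R^n)$, $\beta>0$ and $\kappa\ge0$. The weak and strong Griffith energies on a Borel set $A\subset\Omega$ are
$$G(u,A)=V(u,A)+2\beta\mathcal H(J_u\cap A),\qquad E(u,\Gamma,A)=V(u,A\setminus\Gamma)+2\beta\mathcal H(\Gamma\cap A),$$
where
$$V(u,A)=\int_A\big(\mathbb Ce(u):e(u)+\kappa|u-g|^2\big)\,dx.$$
The functional $G$ is defined on $GSBD^2(\Omega)$. The functional $E$ is defined on pairs with $\Gamma\subset\overline\Omega$ closed and $u\in C^1(\Omega\setminus\Gamma;\mathbb R^n)$.

We call $u$ a *local minimizer* of $G$ if $G(u,K)\le G(w,K)$ whenever $K\subset\Omega$ is compact and $w\in GSBD^2(\Omega)$ equals $u$ outside $K$. Local minimizers of $E$ are defined in the same way, using pairs that agree outside $K$.

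**Theorem B** ([CCI, Theorems 1 and 2, and Section 5]).

*(a) Let $u$ be a local minimizer of $G$ and let $\Gamma=\overline{J_u}$. Then $\mathcal H(\Omega\cap\Gamma\setminus J_u)=0$, $u$ has a representative in $C^1(\Omega\setminus\Gamma)$, and $(u,\Gamma)$ is a local minimizer of $E$.*

*(b) In this situation, $\mathcal H(J_u\cap Q_r(x))\ge r^{n-1}/C$ whenever $x\in\Gamma$, $Q_r(x)\Subset\Omega$, $\kappa r^2\le1$ and $\kappa r\|g\|_\infty^2\le\beta$.*

*(c) If $\kappa>0$, then $E(\cdot,\cdot,\Omega)$ has a minimizer.*

### 1.2 Previous proofs

The scalar analogue of Theorem B is due to De Giorgi, Carriero and Leaci [DCL]. The planar case is due to Conti, Focardi and Iurlano [CFI1, CFI2]. The proof in [CCI] has four layers:

- the Korn–Poincaré inequality of Chambolle, Conti and Francfort [CCF], with exponent $np/(n-1)$, together with their estimate for mollified strains;
- the gluing of local mollifications on a grid that is refined in a boundary layer, with separate treatment of bad cubes and an identification of traces;
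- a convergence theorem for almost minimizers with vanishing jump;
- the decay lemma of [CFI2], proved by contradiction and compactness.

The extensions to Dirichlet problems [CC1] and to quasiminimizers [FLS] keep this scheme.

Cagnetti, Chambolle and Scardia [CCS] later proved that a $GSBD^p$ function equals a Sobolev function outside a set whose volume and perimeter are controlled by the jump. Their proof iterates a version of the construction of [CCI]. Quoting it would therefore not simplify the proof of Theorem A or B.

### 1.3 What is new

The contribution of this paper is the proof. We reverse the order of [CCI] and [CCS].

1. We prove the theorem of [CCS] on a cube directly and without iteration (Proposition 2). The only input is an elementary $L^1$ rigidity estimate, which we also prove (Lemma 1).
2. Theorem A then reduces to mollifying a Sobolev function. The estimate for mollified strains becomes Young's convolution inequality. The higher exponent in [CCF], the boundary grid and the trace argument are no longer needed.
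3. The decay lemma follows from one explicit competitor (Lemma 3). No convergence theorem for almost minimizers and no argument by contradiction and compactness is needed.

To my knowledge, this route has not appeared before.

Several ideas are borrowed. Lemma 1 and the use of a simplex come from [CCF]; see also [CC2]. We shorten the argument by choosing the vertices independently. Balls of critical jump density appear in [CFI1, CCS], and neighbouring rigid motions are compared as in [CCI]. Proposition 2 is modelled on Whitney extension and Lipschitz truncation [AF]. The comparison with an elliptic solution is Campanato's method, and the final iteration is that of [DCL].

### 1.4 Standard facts

Besides textbook measure theory and Sobolev space theory, we use the following. Theorem A needs only (F1) and (F2).

**(F1) Slicing** [DM, Section 4 and Theorems 8.1, 9.1]. A measurable $u$ is in $GSBD(\Omega)$ if there is a finite measure $\lambda$ with the following property for each unit vector $\xi$. Almost every slice $t\mapsto u(y+t\xi)\cdot\xi$, $y\in\xi^\perp$, is in $SBV_{\rm loc}$. Moreover, for each Borel set $A$, the variations of the slices in $A$, with jump heights truncated at $1$, have integral in $y$ at most $\lambda(A)$.

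For such $u$, almost every slice has approximate derivative $e(u)\xi\cdot\xi$ and jumps only at points of $J_u$. In particular, $e(u)=e(v)$ a.e. on $\{u=v\}$. The space $GSBD^p$ is defined by $e(u)\in L^p$ and $\mathcal H(J_u)<\infty$. It is a vector space, contains $W^{1,p}$, and is stable under multiplication by the indicator of a cube.

**(F2) The classical Korn inequality.** If $1<p<\infty$ and $v\in W^{1,p}(Q;\mathbb R^n)$, then $\|v-a\|_{W^{1,p}}\le C\|e(v)\|_p$ for some rigid motion $a$. Consequently $\|v\|_{W^{1,p}}\le C(\|v\|_p+\|e(v)\|_p)$.

**(F3) Interior regularity.** Suppose that $0\le\kappa\le1$ and that $z\in H^1(Q_{1/2};\mathbb R^n)$ solves $-\operatorname{div}\mathbb Ce(z)+\kappa z=F\in L^\infty$. Then $z$ is $C^1$ and
$$\|z\|_{C^1(Q_{1/4})}\le C\big(\|z\|_{L^2(Q_{1/2})}+\|F\|_\infty\big).$$
This follows from the interior $W^{2,q}$ estimates for elliptic systems with constant coefficients [M, Chapter 6].

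**(F4) Densities** [EG, Sections 2.3 and 2.4]. Let $J$ be a Borel set with $\mathcal H(J)<\infty$. Then $\limsup_{r\to0}r^{1-n}\mathcal H(J\cap Q_r(x))$ is positive for $\mathcal H$-a.e. $x\in J$ and zero for $\mathcal H$-a.e. $x\notin J$. If $F\in L^1_{\rm loc}$, then $r^{1-n}\int_{Q_r(x)}|F|\to0$ for $\mathcal H$-a.e. $x$.

**(F5) Weak existence.** If $\kappa>0$, then $G(\cdot,\Omega)$ has a minimizer in $GSBD^2(\Omega)$. As in [CCI], this is taken from [DM, Theorem 11.3]. It is used only for Theorem B(c).

From now on, $\mu(A)=\mathcal H(J_u\cap A)$.

## 2. Rigidity in one box

**Lemma 1.** *Let $P$ be an open rectangular box with side lengths in $[r,2r]$, and let $u\in GSBD^p(P)$. There are a rigid motion $a$ and a set $X\subset P$ such that, with $C_0=C_0(n)$,*
$$|X|\le C_0r\mu(P),\qquad\int_{P\setminus X}|u-a|\le C_0r\int_P|e(u)|.$$

*Proof.* By scaling, assume $r=1$ and $(0,1)^n\subset P\subset(0,2)^n$. Let $N$ be the set of pairs $(x,y)\in P^2$ for which the segment $[x,y]$ meets $J_u$. It is measurable, being a projection of a Borel set. Put
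$$D(x,y)=|(u(x)-u(y))\cdot(x-y)|\,\chi_{P^2\setminus N}(x,y).$$

Fix $\xi\ne0$. The points $x$ with $(x,x+\xi)\in N$ lie in the cylinder over the projection of $J_u\cap P$ onto $\xi^\perp$. They therefore form a set of measure at most $C\mu(P)$. By (F1), for a.e. $x$ with $x,x+\xi\in P$,
$$D(x,x+\xi)\le|\xi|^2\int_0^1|e(u)|(x+t\xi)\,dt.$$
Integrating in $x$ and $\xi$ gives $|N|\le C\mu(P)$ and $\iint D\le C\int_P|e(u)|$.

Fix small balls $U_0,\dots,U_n\subset(0,1)^n$, depending only on $n$, such that all simplices with vertices $z_i\in U_i$ have volume at least $1/C$. For $F\ge0$ on $P^2$, the quantity
$$[F](z)=\sum_{i<j}F(z_i,z_j)+\sum_i\int_PF(x,z_i)\,dx$$
has mean at most $C\iint F$ over $z\in U_0\times\dots\times U_n$. By Chebyshev's inequality we can fix $z$ with
$$[\chi_N](z)\le C_1\mu(P),\qquad[D](z)\le C_1\int_P|e(u)|.$$
If $C_1\mu(P)\ge1$, take $X=P$. Otherwise no pair $(z_i,z_j)$ with $i<j$ lies in $N$, and the set $X=\{x:(x,z_i)\in N\text{ for some }i\}$ has measure at most $C_1\mu(P)$.

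Write the affine map that equals $u$ at $z_0,\dots,z_n$ as $a(x)+S(x-z_0)$, with $a$ rigid and $S$ symmetric. Then $|S(z_i-z_j)\cdot(z_i-z_j)|=D(z_i,z_j)$, so polarization gives $|S|\le C[D](z)$. Since $(a(x)-a(z_i))\cdot(x-z_i)=0$, for $x\notin X$ we have
$$|(u-a)(x)\cdot(x-z_i)|\le D(x,z_i)+C|S|,\qquad i=0,\dots,n.$$
Taking differences bounds the products of $(u-a)(x)$ with the basis vectors $z_i-z_0$. Hence $|u-a|(x)\le C\sum_iD(x,z_i)+C|S|$. Integrate over $P\setminus X$. ∎

## 3. Removing the jump

For $x\in Q$ let $P(x,r)=Q\cap Q_r(x)$. These are the balls of the metric space $(Q,|\cdot|_\infty)$. For $r\le1$ they are boxes with side lengths in $[r,2r]$.

**Proposition 2.** *There is $\eta_0=\eta_0(n)>0$ with the following property. Let $1<p<\infty$ and $u\in GSBD^p(Q)$ with $\mu(Q)\le\eta_0$. Then there are $v\in W^{1,p}(Q;\mathbb R^n)$ and an at most countable family of disjoint boxes $P(y_k,r_k)$ such that*
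$$r_k^{n-1}\le C\mu(P(y_k,r_k)),\qquad\|e(v)\|_p\le C\|e(u)\|_p,$$
*and $v=u$ a.e. outside $\omega:=\bigcup_kP(y_k,7r_k)$.*

In particular, $\omega$ has perimeter at most $C\mu(Q)$ and volume at most $C\mu(Q)^{n/(n-1)}$, as in [CCS]. If $\mu(Q)=0$, then $u\in W^{1,p}$.

*Proof.* **Step 1: the length scale.** Let $\eta=6^{-n}/(4C_0)$ and $\eta_0=14^{1-n}\eta$. Call $(y,r)\in Q\times(0,1]$ *bad* if $\mu(P(y,r))>\eta r^{n-1}$. Every bad pair satisfies
$$r\le r_*:=(\mu(Q)/\eta)^{1/(n-1)}\le1/14.$$
With the convention $\sup\emptyset=0$, define
$$h(x)=\sup\Big\{\big(r-\tfrac12|x-y|_\infty\big)_+:\ (y,r)\text{ bad}\Big\}.$$
Then $0\le h\le r_*$, the function $h$ is $\frac12$-Lipschitz for $|\cdot|_\infty$, and
$$\mu(P(x,r))\le\eta r^{n-1}\quad\text{whenever }h(x)<r\le1.\tag{1}$$

Vitali's covering lemma gives bad pairs $(y_k,r_k)$ with disjoint boxes, such that every bad box $P(y,r)$ meets some $P(y_k,r_k)$ with $r\le2r_k$. Then $P(y,2r)\subset P(y_k,7r_k)$, so $h=0$ outside $\omega$. Moreover,
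$$|\omega|\le14^nr_*\sum_kr_k^{n-1}\le(14r_*)^n<|Q|.$$

**Step 2: a partition of unity.** Fix $0<\varepsilon<1/2$ and put $d=h+\varepsilon$. Choose a maximal family of points $x_i\in Q$ such that the boxes $P(x_i,d_i/10)$ are disjoint, where $d_i=d(x_i)$. The family is finite because $d\ge\varepsilon$. By maximality, for each $x\in Q$ there is $i$ with
$$10|x-x_i|_\infty<d(x)+d_i\le2d_i+\tfrac12|x-x_i|_\infty.$$
So the boxes $P(x_i,d_i/4)$ cover $Q$.

On $P_i:=P(x_i,d_i)$ we have
$$d_i/2\le d\le3d_i/2.\tag{2}$$
Thus, if $x\in P_i$, the box $P(x_i,d_i/10)$ lies in $Q_{3d(x)}(x)$ and has volume at least $(d(x)/15)^n$. It follows that each point belongs to at most $C$ of the $P_i$.

Take $\theta\in C_c^\infty(Q_{1/2};[0,1])$ with $\theta=1$ on $Q_{1/4}$, and divide the functions $\theta((x-x_i)/d_i)$ by their sum. This gives a smooth partition of unity $(\varphi_i)$ on $Q$, with $\varphi_i=0$ outside $P(x_i,d_i/2)$ and $|\nabla\varphi_i|\le C/d$.

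**Step 3: gluing rigid motions.** Let $a_i$ and $X_i$ be given by Lemma 1 in $P_i$, and let $m_i$ be the mean of $|e(u)|$ on $P_i$. Set
$$v_\varepsilon=\sum_i\varphi_ia_i.$$

Fix $x\in Q$, and put $I=\{i:x\in P(x_i,d_i/2)\}$ and $T=P(x,d(x)/3)$. For $i\in I$, (2) gives $T\subset P_i$ and $|T|\ge(d_i/6)^n$. By (1),
$$|X_i|\le C_0\eta d_i^n\le|T|/4.$$

Every affine function $b$ satisfies $\sup_T|b|\le C|T|^{-1}\int_A|b|$ whenever $A\subset T$ and $|A|\ge|T|/2$. Indeed, the part of $T$ where $|b|<\lambda\sup_T|b|$ has measure at most $C\lambda|T|$. Apply this to $a_i-a_j=(a_i-u)+(u-a_j)$ with $A=T\setminus(X_i\cup X_j)$. Lemma 1 gives
$$|a_i(x)-a_j(x)|\le Cd(x)(m_i+m_j),\qquad i,j\in I.$$

Fix $j\in I$. Since $e(a_i)=0$ and $\sum_i\nabla\varphi_i=0$,
$$|e(v_\varepsilon)(x)|\le\sum_{i\in I}|\nabla\varphi_i(x)|\,|a_i(x)-a_j(x)|\le C\sum_im_i\chi_{P_i}(x).$$
Bounded overlap and Jensen's inequality now yield
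$$\|e(v_\varepsilon)\|_p^p\le C\sum_i|P_i|m_i^p\le C\|e(u)\|_p^p.\tag{3}$$

**Step 4: the limit $\varepsilon\to0$.** Outside $\omega$ we have $d=\varepsilon$. By (2), only indices with $d_i\le2\varepsilon$ contribute to $v_\varepsilon$ there. Hence
$$\int_{Q\setminus\omega}\min\{|v_\varepsilon-u|,1\}\le\sum_{d_i\le2\varepsilon}\Big(|X_i|+\int_{P_i\setminus X_i}|u-a_i|\Big)\le C\varepsilon\big(\mu(Q)+\|e(u)\|_1\big).$$
So $v_\varepsilon\to u$ a.e. in $Q\setminus\omega$ along a sequence $\varepsilon\to0$.

By (3) and (F2), there are rigid motions $b_\varepsilon$ such that a subsequence of $v_\varepsilon-b_\varepsilon$ converges weakly in $W^{1,p}(Q)$ and a.e. The affine maps $b_\varepsilon$ then converge a.e. on $Q\setminus\omega$. This set has positive measure, so their coefficients converge. Thus $v_\varepsilon$ converges weakly in $W^{1,p}(Q)$, and its limit $v$ has the required properties. ∎

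## 4. Proof of Theorem A

Put $\Lambda=\|e(u)\|_p$, and take $v$ and $\omega$ from Proposition 2. For $\delta_0$ small we have $\delta\le\sqrt\delta/4$ and $r_k\le C\delta^{n/(n-1)}\le\delta/8$. If $P(y_k,7r_k)$ meets a set $A$, then $P(y_k,r_k)\subset A^\delta$. Summing $r_k^n\le C\delta\mu(P(y_k,r_k))$ over these $k$ gives
$$|\omega\cap A|\le C\delta\mu(A^\delta),\qquad\text{in particular}\quad|\omega|\le C\delta\mu(Q)\le C\delta^{n+1}.\tag{4}$$

By (F2), there is a rigid motion $a$ such that $\bar v=v-a$ satisfies $\|\nabla\bar v\|_p\le C\Lambda$. On $Q_{1-\delta}$ put $z=\rho_\delta*v-v$. Since $\rho$ is even, $z=\rho_\delta*\bar v-\bar v$. The usual mollification estimates give
$$\delta^{-1}\|z\|_{L^p(A)}+\|\nabla z\|_{L^p(A)}\le3\|\nabla\bar v\|_{L^p(A^\delta)}\qquad\text{for }A\subset Q_{1-\delta}.\tag{5}$$

**Construction.** Let $L=(1-\sqrt\delta/2,\,1-\sqrt\delta/4)$ and $S_t=Q_t\setminus Q_{t-\delta}$. By Fubini's theorem and (4),
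$$\int_L\mathcal H(\omega\cap\partial Q_t)\,dt\le C\delta\mu(Q\setminus Q_{1-\sqrt\delta}),\qquad\int_L\int_{S_t^\delta}|\nabla\bar v|^p\,dx\,dt\le C\delta\Lambda^p.$$
Since $|L|=\sqrt\delta/4$, a set of $t\in L$ of positive measure satisfies
$$\mathcal H(\omega\cap\partial Q_t)\le C\sqrt\delta\,\mu(Q\setminus Q_{1-\sqrt\delta}),\qquad\int_{S_t^\delta}|\nabla\bar v|^p\le C\sqrt\delta\,\Lambda^p.\tag{6}$$
Fix such a $t$ for which, in addition, $\omega$ has Lebesgue density zero at $\mathcal H$-a.e. point of $\partial Q_t\setminus\omega$. This holds for a.e. $t$, by Lebesgue's density theorem and Fubini's theorem.

Take $\zeta\in C_c^\infty(Q_t;[0,1])$ with $\zeta=1$ on $Q_{t-\delta}$ and $|\nabla\zeta|\le C/\delta$. Define
$$\tilde u=\begin{cases}v+\zeta z&\text{in }Q_t,\\ u&\text{in }Q\setminus Q_t,\end{cases}\qquad\tilde\omega=\omega\cap Q_t.$$
Then $\tilde u\in GSBD^p(Q)$ by (F1). Finally, choose $R\in(t,1)$ with $\mu(\partial Q_R)=0$ and $\mu(Q_R)\ge\mu(Q)/2$.

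**Item 1.** We have $\tilde u=\rho_\delta*v$ on $Q_{t-\delta}\supset Q_{1-\sqrt\delta}$, and $\tilde u=u$ on a neighbourhood of $Q\setminus Q_R$ in $Q$.

**Item 2.** The Sobolev function $v+\zeta z$ has an $\mathcal H$-null jump set. It equals $\tilde u$ a.e. in $Q_t\cup(Q\setminus\omega)$, and this set has density one at every point of $Q_t$ and at $\mathcal H$-a.e. point of $\partial Q_t\setminus\omega$. Hence $J_{\tilde u}\setminus J_u\subset\omega\cap\partial Q_t$ up to an $\mathcal H$-null set. Now use (6).

**Item 4.** By (4), $|\tilde\omega|\le C\delta\mu(Q)\le2C\delta\mu(Q_R)$. Outside $\tilde\omega$ we have $\tilde u-u=\zeta z$, and $\|\zeta z\|_p\le C\delta\Lambda$ by (5).

**Items 3 and 5.** Define
$$F=\chi_{Q_{t-\delta}}\,\rho_\delta*e(u)+\chi_{Q\setminus Q_t}\,e(u).$$
Then $\|F\|_p\le\Lambda$, and $e(\tilde u)=F$ outside $Q_t$. Since $e(v)=e(u)$ a.e. outside $\omega$, the inequalities of Young and Hölder, together with (4), give
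$$\|e(\tilde u)-F\|_{L^p(Q_{t-\delta})}\le\|\rho_\delta\|_{L^p}\|e(v)-e(u)\|_{L^1(\omega)}\le C(\delta^{-n}|\omega|)^{1-1/p}\Lambda\le C\delta^{1-1/p}\Lambda.$$
On $S_t$ we have $F=0$ and $|e(\tilde u)|\le|\nabla\bar v|+|\nabla z|+C|z|/\delta$. By (5) and (6), $\|e(\tilde u)\|_{L^p(S_t)}\le C\delta^{1/(2p)}\Lambda$. Altogether,
$$\|e(\tilde u)-F\|_p\le C\delta^s\Lambda,\tag{7}$$
which contains the first assertion of item 3.

Since $|f(\xi)-f(\xi')|\le C(|\xi|+|\xi'|)^{p-1}|\xi-\xi'|$, estimate (7) implies $\int_Q|f(e(\tilde u))-f(F)|\le C\delta^s\Lambda^p$. By Jensen's inequality, $f(F)\le\rho_\delta*(\chi_{Q_t}f(e(u)))$ in $Q_t$. Therefore, if $0\le\psi\le1$ and $\psi(x)\le\hat\psi(y)$ whenever $|x-y|<\delta$, then
$$\int_Q\psi f(e(\tilde u))\le\int_Q\hat\psi f(e(u))+C\delta^s\Lambda^p.$$
The choice $(\psi,\hat\psi)=(\chi_A,\chi_{A^\delta})$ completes item 3, because $\Lambda^p\le C\int_Qf(e(u))$. The choice $\hat\psi=\psi+\delta\operatorname{Lip}\psi$ gives item 5.

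**Item 6.** By Hölder's inequality, (4), the Sobolev embedding and (F2),
$$\|v\|_{L^p(\omega)}\le|\omega|^{1/(np)}\|v\|_{np/(n-1)}\le C\delta^{1/p}\big(\|v\|_{L^p(\omega)}+\|u\|_p+\Lambda\big).$$
For small $\delta_0$, the first term on the right can be absorbed. Together with $\|\zeta z\|_p\le C\delta\Lambda$, this gives the first assertion. The second follows from the first and item 4. ∎

## 5. Proof of Theorem B

Here $p=2$, so $s=1/4$. Let $u$ be a local minimizer of $G$. Call $(x,r)$ *admissible* if $Q_r(x)\Subset\Omega$ and $\kappa r^2\le1$, and put
$$\Theta(x,r)=r^{1-n}G(u,Q_r(x))+\kappa r\|g\|_\infty^2.$$
Comparison with $u\chi_{\Omega\setminus Q_r(x)}$ gives
$$\Theta(x,r)\le C(\beta+\kappa r\|g\|_\infty^2).\tag{8}$$

**Lemma 3.** *There are $\tau,\delta\in(0,1)$, depending only on $n$ and $\mathbb C$, such that for every admissible $(x,r)$,*
$$\mu(Q_r(x))\le\delta^nr^{n-1}\quad\Longrightarrow\quad\Theta(x,\tau r)\le\tfrac12\Theta(x,r).$$

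*Proof.* Replace $u$, $g$, $\kappa$ by $r^{-1/2}u(x+r\,\cdot)$, $r^{-1/2}g(x+r\,\cdot)$, $\kappa r^2$. This reduces the lemma to the case $x=0$, $r=1$, $\kappa\le1$. With $M=\Theta(0,1)$,
$$\|e(u)\|_2^2+\kappa\|u\|_2^2+\kappa\|g\|_\infty^2+\beta\mu(Q)\le CM.$$
Let $\tau<\min\{1/8,\delta_0\}$, to be fixed at the end, and let $\delta=\tau^{4n}$, so that $\delta^s=\tau^n$. The constants below do not depend on $\tau$. Take $\tilde u$ and $\tilde\omega$ from Theorem A.

We have $|\tilde u-g|\le|u-g|+b$, where $b=|\tilde u-u|$ outside $\tilde\omega$ and $b=|\tilde u|+|g|$ in $\tilde\omega$. Items 4 and 6 give $\kappa\|b\|_2^2\le C\delta M$. Together with item 3, this yields
$$V(\tilde u,A)\le V(u,A^\delta)+C\tau^nM\qquad\text{for measurable }A\subset Q.\tag{9}$$

*The competitor.* Let $\phi\in H^1_0(Q_{1/2};\mathbb R^n)$, extended by zero, minimize $V(\tilde u+\phi,Q)$. Put $w=\tilde u+\phi$. Then
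$$-\operatorname{div}\mathbb Ce(w)+\kappa w=\kappa g\quad\text{in }Q_{1/2}.\tag{10}$$
Testing this equation with $\phi$ gives
$$V(w,Q)=V(\tilde u,Q)-D,\qquad D:=\int_Q\big(\mathbb Ce(\phi):e(\phi)+\kappa|\phi|^2\big).$$

By items 1 and 2, $w=u$ outside $Q_R$ and $\mathcal H(J_w\cap Q)\le\mu(Q\setminus Q_{1/2})+C\sqrt\delta\,\mu(Q)$. The minimality of $u$ therefore gives
$$V(u,Q)+2\beta\mu(Q_{1/2})+D\le V(\tilde u,Q)+C\tau^nM.\tag{11}$$

Combining (11) with (9) for $A=Q$ shows that $D\le C\tau^nM$. Now combine (11) with (9) for $A=Q\setminus Q_{2\tau}$. Since $A^\delta\subset Q\setminus Q_\tau$, we obtain
$$G(u,Q_\tau)\le V(\tilde u,Q_{2\tau})+C\tau^nM\le2V(w,Q_{2\tau})+2D+C\tau^nM.\tag{12}$$

*The interior estimate.* By (9), $V(w,Q)\le CM$. By (F2) there is a rigid motion $a$ with $\|w-a\|_{L^2(Q_{1/2})}^2\le CM$. As $\kappa\le1$ and $\kappa\|w\|_2^2\le CM$, it follows that $\kappa\sup_Q|a|^2\le CM$.

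By (10), the function $w-a$ solves the system in (F3) with right-hand side $\kappa(g-a)$, which is bounded by $C\sqrt M$. Hence $\|w-a\|_{C^1(Q_{1/4})}\le C\sqrt M$. Therefore $|e(w)|^2+\kappa|w-g|^2\le CM$ a.e. in $Q_{1/4}$, and $V(w,Q_{2\tau})\le C\tau^nM$.

By (12), $G(u,Q_\tau)\le C\tau^nM$, and so $\Theta(0,\tau)\le C\tau M$. Fix $\tau$ with $C\tau\le1/2$. ∎

**Proof of (a).** Let $Z$ be the set of $x\in\Omega$ such that $\Theta(x,r)<2\beta\delta^n$ for some admissible $(x,r)$. The set $Z$ is open: for $x'$ near $x$ and $r'=r-|x-x'|_\infty$, we have $\Theta(x',r')\le(r/r')^{n-1}\Theta(x,r)$.

The inequality $\Theta(x,r)<2\beta\delta^n$ implies the hypothesis of Lemma 3. By induction, $\Theta(x,\tau^jr)\le2^{-j}\Theta(x,r)$ for all $j$. So $\Theta(x,\varrho)\to0$ as $\varrho\to0$ for every $x\in Z$, and (F4) gives $\mu(Z)=0$.

Conversely, (F4) shows that $\Theta(x,\varrho)\to0$ for $\mathcal H$-a.e. $x\in\Omega\setminus J_u$. Thus
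$$\mathcal H\big(\Omega\setminus(Z\cup J_u)\big)=0.\tag{13}$$

On any open set $U\subset\Omega$ with $\mu(U)=0$, Proposition 2 gives $u\in H^1_{\rm loc}(U)$. By minimality, $u$ solves $-\operatorname{div}\mathbb Ce(u)+\kappa u=\kappa g$ in $U$. So $u\in C^1(U)$, by (F3) applied on small cubes.

Taking $U=\Omega\setminus\Gamma$ gives $u\in C^1(\Omega\setminus\Gamma)$. Taking $U=Z$ gives $J_u\cap Z=\emptyset$, and hence $\Gamma\cap Z=\emptyset$. By (13), $\mathcal H(\Omega\cap\Gamma\setminus J_u)=0$. In particular,
$$E(u,\Gamma,A)=G(u,A)\quad\text{for every Borel set }A\subset\Omega.\tag{14}$$

Now let $(w,\Gamma')$ be a pair in the domain of $E$ with $e(w)\in L^2(\Omega\setminus\Gamma')$ and $\mathcal H(\Gamma'\cap\Omega)<\infty$. For every direction $\xi$ and Borel set $A\subset\Omega$, the number of points of $\Gamma'\cap A$ on the line $y+\mathbb R\xi$ has integral over $y\in\xi^\perp$ at most $\mathcal H(\Gamma'\cap A)$. So almost every slice of $w$ is $C^1$ outside finitely many points, with integrable derivative $e(w)\xi\cdot\xi$.

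The definition in (F1) is thus satisfied with $\lambda(A)=\int_A|e(w)|+\mathcal H(\Gamma'\cap A)$. Hence $w\in GSBD^2(\Omega)$ and $J_w\subset\Gamma'$, so that
$$G(w,A)\le E(w,\Gamma',A).\tag{15}$$
This applies to every pair that agrees with $(u,\Gamma)$ outside a compact set $K\subset\Omega$ and has finite energy on $K$. By (14) and (15), $(u,\Gamma)$ is a local minimizer of $E$.

**Proof of (b).** By (8), $\Theta(x,r)\le C\beta$. Fix $m=m(n,\mathbb C)$ with $2^{-m}C<2\delta^n$. If $\mu(Q_r(x))\le\delta^n(\tau^mr)^{n-1}$, then Lemma 3 applies at the radii $r,\tau r,\dots,\tau^{m-1}r$ and gives $x\in Z$. Since $\Gamma\cap Z=\emptyset$, every $x\in\Gamma$ must satisfy $\mu(Q_r(x))>\delta^n\tau^{m(n-1)}r^{n-1}$.

**Proof of (c).** By (F5), $G(\cdot,\Omega)$ has a minimizer $u$. It has finite energy and is a local minimizer. For every pair $(w,\Gamma')$ of finite energy, (14) and (15) give
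$$E(u,\overline{J_u},\Omega)=G(u,\Omega)\le G(w,\Omega)\le E(w,\Gamma',\Omega).\qquad∎$$

## References

[AF] E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, *Arch. Ration. Mech. Anal.* 86 (1984), 125–145.

[CCS] F. Cagnetti, A. Chambolle, L. Scardia, Korn and Poincaré–Korn inequalities for functions with a small jump set, *Math. Ann.* 383 (2022), 1179–1216.

[CCF] A. Chambolle, S. Conti, G. Francfort, Korn–Poincaré inequalities for functions with a small jump set, *Indiana Univ. Math. J.* 65 (2016), 1373–1399.

[CCI] A. Chambolle, S. Conti, F. Iurlano, Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy, *J. Math. Pures Appl.* 128 (2019), 119–139; arXiv:1710.01929.

[CC1] A. Chambolle, V. Crismale, Existence of strong solutions to the Dirichlet problem for the Griffith energy, *Calc. Var. Partial Differential Equations* 58 (2019); arXiv:1811.07147.

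[CC2] A. Chambolle, V. Crismale, A general compactness theorem in $G(S)BD$, arXiv:2210.04355.

[CFI1] S. Conti, M. Focardi, F. Iurlano, Integral representation for functionals defined on $SBD^p$ in dimension two, *Arch. Ration. Mech. Anal.* 223 (2017), 1337–1374.

[CFI2] S. Conti, M. Focardi, F. Iurlano, Existence of strong minimizers for the Griffith static fracture model in dimension two, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 36 (2019), 455–474; arXiv:1611.03374.

[DM] G. Dal Maso, Generalised functions of bounded deformation, *J. Eur. Math. Soc.* 15 (2013), 1943–1997.

[DCL] E. De Giorgi, M. Carriero, A. Leaci, Existence theorem for a minimum problem with free discontinuity set, *Arch. Ration. Mech. Anal.* 108 (1989), 195–218.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FLS] M. Friedrich, C. Labourie, K. Stinson, Strong existence for free discontinuity problems in linear elasticity, arXiv:2402.09396.

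[M] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.
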